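\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of the Tauberians for regularizing transforms]{A short proof of the multidimensional Tauberian theorems for wavelet and non-wavelet transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Pilipovi\'c and Vindas that recover the weak-asymptotics of a Banach space-valued tempered distribution $\f$ from its transform $M^{\f}_{\varphi}(x,y)=(\f\ast\varphi_y)(x)$. Every test function orthogonal to a certain finite-dimensional space of polynomials is an integral of translates and dilates of $\varphi$. Dominated convergence handles these test functions, and the finitely many remaining coefficients of $\f$ are found by integrating their derivatives with respect to the scale. One argument covers all non-degenerate kernels, all real degrees including the critical ones, and both small and large scales. The same integral representation yields the Tauberian class estimates.
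\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the Tauberian theory developed by Pilipovi\'c and Vindas \cite{PV} for the \emph{regularizing transform}
\[
M^{\f}_{\varphi}(x,y)=(\f\ast\varphi_y)(x),\qquad \varphi_y(t)=y^{-n}\varphi(t/y),\qquad (x,y)\in\R^n\times\R_+ .
\]
Here $\f$ is a tempered distribution with values in a Banach space $E$, and the kernel $\varphi\in\Sch(\R^n)$ is \emph{non-degenerate}: there is no ray from the origin on which $\hat\varphi$ is identically zero. The transform is of wavelet type if $\int\varphi=0$ and of non-wavelet type otherwise. We have two aims:
\begin{enumerate}
\item[\textbf{1.}] To give a simple proof of the main result of that theory \cite[Thms.~6.2, 6.4, 6.6, 6.7]{PV}, by which the behavior of $M^{\f}_{\varphi}$ on dilates of a half-sphere determines the scaling asymptotics of $\f$ up to polynomial terms.
\item[\textbf{2.}] To obtain from the same tool the class estimate theorems \cite[Thms.~7.2, 7.7, 7.9, 7.11]{PV}, which detect when a distribution with values in a larger space is $E$-valued.
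\end{enumerate}

Both problems go back to Drozhzhinov and Zavialov \cite{DZ1,DZ2}, who solved them for a smaller class of kernels. Meyer \cite{meyer} obtained related wavelet characterizations of weak scaling exponents. The results of \cite{PV} appeared in revised form in \cite{PV14} and \cite{PV19}, and these articles contain the simplest proofs known to us.

The proofs of the asymptotic theorems in \cite{PV,PV14} pass through the space $\Sch'_0(\R^n,E)$ of distributions modulo all polynomials. Holschneider's wavelet analysis \cite{hol} is first extended to this space, and $\varphi$ is exchanged for a wavelet with all moments zero. The asymptotics so obtained are lifted to $\Sch'(\R^n,E)$ by the structural theorems of Vindas \cite{V}. Since the lifting takes no account of $\varphi$, further arguments are needed to restrict, or to eliminate, the polynomials that it introduces.

We discard only a finite-dimensional space $\ZZ$ of polynomials, all of which have zero transform. If a test function $\rho$ is orthogonal to $\ZZ$, then $\langle\f,\rho\rangle$ is the integral of $M^{\f}_{\varphi}$ against a measure, so dominated convergence applies. Moreover, differentiating in the scale the components of $\f$ along $\ZZ$ produces test functions that are again orthogonal to $\ZZ$. These components are therefore determined by one integration. No vector-valued wavelet analysis, auxiliary wavelet, or structural theorem is needed for the first aim, and the correction terms satisfy the required differential equations by construction. In the critical degrees they satisfy them exactly, whereas \cite[Thms.~4.1, 4.2]{PV14} gives this asymptotically. Besides basic functional analysis, we quote only the fact that a slowly varying function can be smoothed.

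Several ingredients are known. Lemma \ref{calderon} is a form of Calder\'on's reproducing formula; for non-degenerate kernels see \cite{CT,JT} and the proof of \cite[Thm.~7.7]{PV}. Step 1 of our proof is a shortened form of \cite[Prop.~5.1]{PV}. Test functions orthogonal to the polynomials with zero transform were considered in \cite{DZ2}, and in \cite[Rem.~4.4]{PV14} asymptotics on them are deduced from the Tauberian theorems. We proceed in the opposite direction, by a finite-dimensional argument akin to \cite[Claim~6.3]{PV}. Finally, following the action of dilations on finitely many coefficients is a familiar device for extending homogeneous and asymptotically homogeneous distributions \cite{hor,meyer,V}. The simplification comes from applying it on $\ZZ$.

\subsection{Outline of Contents}
Section \ref{prelim} fixes the notation. The integral representation is established in Section \ref{synth}. We state and prove the Tauberian theorems for weak-asymptotics in Section \ref{taub}. Section \ref{class}, which is independent of Section \ref{taub}, treats class estimates.

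\section{Notation and Preliminaries}\label{prelim}

We write $\HH=\R^n\times\R_+$ and $\mathbb S^n_+=\{(x,y)\in\HH:|x|^2+y^2=1\}$, and we let $0\in\N$. The Fourier transform and the moments of $\rho\in\Sch=\Sch(\R^n)$ are $\hat\rho(u)=\int\rho(t)e^{-iu\cdot t}\dd t$ and $\mu_m(\rho)=\int t^m\rho(t)\dd t$. The subspace $\Sch_0$ consists of the test functions whose moments are all zero. Vector-valued integrals are Bochner integrals.

\subsection{Regularizing Transforms}
The space $\Sch'(\R^n,E)$ consists of the continuous linear maps $\Sch\to E$. Each such $\f$ has an \emph{order}, by which we mean any integer $N>n$ such that
\[
\|\langle\f,\rho\rangle\|\leq C\|\rho\|_N,\qquad \|\rho\|_N:=\max_{|m|\leq N}\sup_{t\in\R^n}(1+|t|)^N|\rho^{(m)}(t)| .
\]
The dilates of $\f$ then have order $N$ too. Put
\[
\varphi_{x,y}(t)=\varphi_y(x-t),\qquad \Lambda=\Lambda(x,y)=(y+1/y)(1+|x|).
\]
Thus $M^{\f}_{\varphi}(x,y)=\langle\f,\varphi_{x,y}\rangle$ and $M_\varphi^{\f(\lambda\,\cdot)}(x,y)=M^{\f}_{\varphi}(\lambda x,\lambda y)$. Since $1+|x-yt|\leq\Lambda\,(1+|t|)$ and $y^{-n-|m|}\leq\Lambda^{n+N}$ for $|m|\leq N$, we have
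\begin{equation}\label{growth}
\|\varphi_{x,y}\|_N\leq C\Lambda(x,y)^{n+2N}.
\end{equation}

Let $P_q(u)=\sum_{|m|=q}\hat\varphi^{(m)}(0)u^m/m!$. For a scalar or $E$-valued polynomial $Q$, Taylor's formula gives $M^Q_\varphi(x,y)=\sum_q(-iy)^q(P_q(\partial)Q)(x)$. Hence
\begin{equation}\label{null}
M^Q_\varphi=0\quad\Longleftrightarrow\quad P_q(\partial)Q=0\ \text{ for all }q\in\N .
\end{equation}
In particular, if $M_\varphi^Q=0$, the homogeneous components of $Q$ also have zero transform.

The $\phi$-transform and the wavelet transform $\mathcal W_\psi$ of \cite{PV} are the cases $\varphi(t)=\phi(-t)$ and $\varphi(t)=\bar\psi(-t)$. In the latter $\hat\varphi=\overline{\hat\psi}$, which accounts for the conjugate polynomials in \cite[Thm.~6.6]{PV}.

\subsection{Weak-asymptotics}
All asymptotic relations refer to $\lambda\to0^+$ (resp.\ $\lambda\to\infty$). We fix $\alpha\in\R$, a point $x_0\in\R^n$ (resp.\ $x_0=0$), and a function $L$ that is slowly varying at the origin (resp.\ at infinity). This means that $L$ is positive and measurable and that $L(a\lambda)/L(\lambda)\to1$ for each $a>0$. Set
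\[
w(\lambda)=\lambda^\alpha L(\lambda).
\]
An $O$ or $o$ relation holds \emph{in} $\Sch'(\R^n,E)$ if it holds in the norm of $E$ after evaluation at each test function. One calls $\f$ \emph{weak-asymptotically bounded} if $\f(x_0+\lambda t)=O(w(\lambda))$ in this sense, and says that it has \emph{weak-asymptotic behavior} if $\f(x_0+\lambda t)=w(\lambda)\g(t)+o(w(\lambda))$ for some $\g\in\Sch'(\R^n,E)$.

Every slowly varying function is asymptotic to a smooth one satisfying $\lambda L'(\lambda)/L(\lambda)\to0$ \cite[Thm.~1.3.3]{BGT}. Our statements are unaffected by such a replacement, and by changes of $L$ away from the limit point. We may thus assume that $L\in C^1(0,\infty)$, that $\lambda L'/L\to0$, and that $|\lambda L'/L|\leq1$ everywhere. Then
\begin{equation}\label{potter}
w(\lambda s)\leq(s+1/s)^{|\alpha|+1}w(\lambda),\qquad \lambda,s>0 .
\end{equation}

\section{Synthesis of Test Functions from a Non-degenerate Kernel}\label{synth}

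From now on $\varphi$ is non-degenerate. Its \emph{index} $\tau$ is the infimum of those $r$ for which every ray from the origin meets $\{u:0<|u|<r,\ \hat\varphi(u)\neq0\}$. It is finite because the unit sphere is compact. Fix $r>\tau$. By compactness again, there is $0\leq\kappa\in\mathcal D(\{0<|u|<r\})$ such that $\kappa\hat\varphi$ is identically zero on no ray. The function $D(u)=\int_0^\infty\kappa(yu)|\hat\varphi(yu)|^2\dd y/y$ is smooth, positive and homogeneous of degree $0$ for $u\neq0$. So $h(u)=(\kappa\overline{\hat\varphi}/D)(-u)$ belongs to $\mathcal D(\{0<|u|<r\})$ and
\begin{equation}\label{unity}
\int_0^\infty h(yu)\hat\varphi(-yu)\frac{\dd y}{y}=1,\qquad u\neq0 .
\end{equation}
For $\rho\in\Sch$, define
\[
\Phi_\rho(x,y)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot u}h(yu)\hat\rho(u)\,\dd u .
\]

\begin{lemma}\label{calderon}
Let $K\in\N$ and suppose that $\mu_m(\rho)=0$ for $|m|\leq2K$. Then $\int_{\HH}|\Phi_\rho|\Lambda^K\,\dd x\,\dd y/y$ is bounded by a continuous seminorm of $\rho$. If $\f\in\Sch'(\R^n,E)$ has order $N$ and $n+2N\leq K$, then
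\begin{equation}\label{repr}
\langle\f,\rho\rangle=\int_{\HH}M^{\f}_{\varphi}(x,y)\Phi_\rho(x,y)\frac{\dd x\,\dd y}{y}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants that depend on $\rho$ are continuous seminorms of it. By Taylor's formula at the origin and rapid decay at infinity,
\[
|u|^{|m|}|\hat\rho^{(m)}(u)|\leq C_m(|u|+1/|u|)^{-2K-1},\qquad m\in\N^n .
\]
As $h$ is supported in an annulus, each derivative in $v$ of $h(v)\hat\rho(v/y)$ is therefore $O((y+1/y)^{-2K-1})$. Substituting $u=v/y$ in $\Phi_\rho$ and integrating by parts, we get
\[
|\Phi_\rho(x,y)|\leq Cy^{-n}(1+|x|/y)^{-K-n-1}(y+1/y)^{-2K-1}.
\]
The first assertion follows because $\Lambda\leq(y+1/y)^2(1+|x|/y)$.

Let $B\subset L^1(\R^n)$ be the closure of $\Sch$ in the Banach space of $C^N$ functions with finite norm $\|\cdot\|_N$. By \eqref{growth}, the integral $\int_{\HH}\Phi_\rho(x,y)\varphi_{x,y}\,\dd x\,\dd y/y$ converges absolutely in $B$. Since $\widehat{\varphi_{x,y}}(u)=e^{-ix\cdot u}\hat\varphi(-yu)$, its Fourier transform at $u\neq0$ is $\hat\rho(u)$ times the integral in \eqref{unity}. Hence it equals $\rho$. Applying the continuous extension of $\f$ to $B$ gives \eqref{repr}.
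\end{proof}

Linear algebra now removes all moment conditions except those that the transform cannot detect. Let $\ZZ=\ZZ_K$ be the space of scalar polynomials $Q$ of degree at most $2K$ with $M^Q_\varphi=0$, and let
\[
\ZZ^\perp=\{\rho\in\Sch:\langle Q,\rho\rangle=0\text{ for all }Q\in\ZZ\}.
\]

\begin{proposition}\label{measure}
For each $\rho\in\ZZ^\perp$ there is a complex measure $\nu$ on $\HH$ such that $\int\Lambda^K\dd|\nu|<\infty$ and
\[
\langle\f,\rho\rangle=\int_{\HH}M^{\f}_{\varphi}\,\dd\nu
\]
for every $\f\in\Sch'(\R^n,E)$ of order $N$ with $n+2N\leq K$.
\end{proposition}

\begin{proof}
On the finite-dimensional space of polynomials of degree at most $2K$, the functionals $Q\mapsto\langle Q,\varphi_{x,y}\rangle$ have common kernel $\ZZ$. The functional $Q\mapsto\langle Q,\rho\rangle$ vanishes on $\ZZ$, so it is a finite linear combination of them. In other words, some $\rho_0=\rho-\sum_iz_i\varphi_{x_i,y_i}$ has zero moments up to order $2K$. By Lemma \ref{calderon}, we can take $\nu=\sum_iz_i\delta_{(x_i,y_i)}+\Phi_{\rho_0}\,\dd x\,\dd y/y$.
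\end{proof}

\section{Tauberian Theorems in $\Sch'(\R^n,E)$}\label{taub}

\subsection{Tauberian Theorems for Wavelet and Non-wavelet Transforms}
Let $\f\in\Sch'(\R^n,E)$ and let $\varphi\in\Sch$ be non-degenerate. The Tauberian condition is that, for some $k\in\N$,
\begin{equation}\label{T}
\limsup_{\lambda}\ \sup_{(x,y)\in\mathbb S^n_+}\frac{y^k}{w(\lambda)}\left\|M^{\f}_{\varphi}(x_0+\lambda x,\lambda y)\right\|<\infty .
\end{equation}
Sums over $|m|=\alpha$ are empty unless $\alpha\in\N$. We begin with boundedness.

\begin{theorem}\label{thO}
The estimate \eqref{T} holds for some $k$ if and only if
\begin{equation}\label{expO}
\f(x_0+\lambda t)=\mathbf P(\lambda t)+\lambda^\alpha\mathbf C(t,\lambda)+O(w(\lambda))\quad\text{in }\Sch'(\R^n,E),
\end{equation}
where:
\begin{itemize}
\item[(a)] $\mathbf P$ is an $E$-valued polynomial whose monomials have degree less than $\alpha$ (resp.\ greater than $\alpha$).
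\item[(b)] $\mathbf C(t,\lambda)=\sum_{|m|=\alpha}t^m\mathbf c_m(\lambda)$, with continuous $E$-valued functions satisfying $\mathbf c_m(a\lambda)=\mathbf c_m(\lambda)+O(L(\lambda))$ for each $a>0$.
\item[(c)] $P_q(\partial)\mathbf P=P_q(\partial)\mathbf C(\cdot,\lambda)=\mathbf 0$ for all $q$ and $\lambda$.
\end{itemize}
\end{theorem}

The next theorem describes the weak-asymptotic behavior.

\begin{theorem}\label{tho}
The estimate \eqref{T}, for some $k$, together with the existence in $E$ of the limits
\begin{equation}\label{lim}
\mathbf M_{x,y}=\lim_\lambda\frac{M^{\f}_{\varphi}(x_0+\lambda x,\lambda y)}{w(\lambda)},\qquad(x,y)\in\mathbb S^n_+,
\end{equation}
is equivalent to an expansion
\begin{equation}\label{expo}
\f(x_0+\lambda t)=\mathbf P(\lambda t)+\lambda^\alpha\mathbf C(t,\lambda)+w(\lambda)\g(t)+o(w(\lambda))\quad\text{in }\Sch'(\R^n,E),
\end{equation}
where $\g\in\Sch'(\R^n,E)$, conditions {\rm(a)--(c)} hold, and there are $\mathbf v_m\in E$ such that, for each $a>0$,
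\begin{align}
\mathbf c_m(a\lambda)&=\mathbf c_m(\lambda)+L(\lambda)\log a\;\mathbf v_m+o(L(\lambda)),\label{haan}\\
\g(at)&=a^\alpha\g(t)+a^\alpha\log a\sum_{|m|=\alpha}t^m\mathbf v_m .\label{hom}
\end{align}
In this case $M^{\g}_\varphi(x,y)=\mathbf M_{x,y}$ on $\mathbb S^n_+$.
\end{theorem}

These statements contain \cite[Thms.~6.6, 6.7]{PV} and \cite[Thms.~4.1, 4.2]{PV14}. The non-wavelet theorems \cite[Thms.~6.2, 6.4]{PV} are the following special case.

\begin{corollary}
Let $\mu_0(\varphi)\neq0$. Then \eqref{T} is equivalent to weak-asymptotic boundedness, and \eqref{T} with \eqref{lim} is equivalent to weak-asymptotic behavior. The limit $\g$ is homogeneous of degree $\alpha$ and is determined by the values $\mathbf M_{x,y}$.
\end{corollary}

\begin{proof}
As $P_0$ is a nonzero constant, (c) forces $\mathbf P=\mathbf C=\mathbf 0$, and so $\mathbf v_m=\mathbf 0$. By homogeneity the $\mathbf M_{x,y}$ determine $M^{\g}_\varphi$ on $\HH$. This determines $\g$ by Proposition \ref{measure}, since $\ZZ=\{0\}$.
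\end{proof}

\subsection{Proof of Theorems \ref{thO} and \ref{tho}}
After a translation, $x_0=0$. Write
\[
\f_\lambda(t)=\frac{\f(\lambda t)}{w(\lambda)},\qquad
\g_\lambda(t)=\frac{\f(\lambda t)-\mathbf P(\lambda t)-\lambda^\alpha\mathbf C(t,\lambda)}{w(\lambda)} .
\]

The Abelian implications are immediate. By (c) and \eqref{null}, $M^{\f_\lambda}_\varphi=M^{\g_\lambda}_\varphi$. If \eqref{expO} holds, the functions $\langle\g_\lambda,\rho\rangle$, being continuous in $\lambda$, are bounded on a fixed interval $(0,\lambda_0]$ (resp.\ $[\lambda_0,\infty)$). The Banach--Steinhaus theorem and \eqref{growth} then give \eqref{T}, since $\Lambda\leq4/y$ on $\mathbb S^n_+$. If \eqref{expo} holds, we also get \eqref{lim}, with $\mathbf M_{x,y}=M^{\g}_\varphi(x,y)$.

We prove the two Tauberian implications together. Call an $E$-valued function of $\lambda$ \emph{tame} if it is $O(1)$, in the case of Theorem \ref{thO}, and if it converges, in the case of Theorem \ref{tho}. Let $N$ be an order of $\f$, and hence of every $\f_\lambda$.

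\medskip
\emph{Step 1: Test functions in $\ZZ^\perp$.} Choose $I=(0,\lambda_0]$ (resp.\ $[\lambda_0,\infty)$) on which the supremum in \eqref{T} is bounded. We claim that, for some integer $K\geq n+2N$,
\begin{equation}\label{dom}
\|M^{\f_\lambda}_\varphi(x,y)\|\leq C\Lambda(x,y)^K,\qquad\lambda\in I,\quad(x,y)\in\HH .
\end{equation}
Let $s=|(x,y)|$, and note that $s/y\leq\Lambda$ and $s+1/s\leq\Lambda$. If $\lambda s\in I$, then \eqref{T} at the scale $\lambda s$ and \eqref{potter} bound the left side of \eqref{dom} by
\[
C(s/y)^kw(\lambda s)/w(\lambda)\leq C\Lambda^{k+|\alpha|+1}.
\]
Otherwise $\lambda_0$ lies between $\lambda$ and $\lambda s$, so that $\lambda+1/\lambda\leq C\Lambda$. Then $1/w(\lambda)\leq C\Lambda^{|\alpha|+1}$ by \eqref{potter}, and $\Lambda(\lambda x,\lambda y)\leq(\lambda+1/\lambda)^2\Lambda\leq C\Lambda^3$. Now \eqref{growth} bounds the left side by $C\Lambda^{3(n+2N)+|\alpha|+1}$. This proves \eqref{dom}. If the limits \eqref{lim} exist, we also have, throughout $\HH$,
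\[
M^{\f_\lambda}_\varphi(x,y)=\frac{w(\lambda s)}{w(\lambda)}M^{\f_{\lambda s}}_\varphi(x/s,y/s)\longrightarrow s^\alpha\mathbf M_{x/s,y/s}.
\]
Take $\ZZ=\ZZ_K$. Proposition \ref{measure} and dominated convergence show that
\begin{equation}\label{key}
\langle\f_\lambda,\rho\rangle\ \text{ is tame for every }\rho\in\ZZ^\perp .
\end{equation}
When $\mu_0(\varphi)\neq0$ we have $\ZZ^\perp=\Sch$, so \eqref{key} already covers all test functions.

\medskip
\emph{Step 2: Projection onto $\ZZ$.} By \eqref{null}, $\ZZ$ has a finite basis of homogeneous polynomials $Q_j$, of degrees $d_j$. They are linearly independent functionals on $\Sch$, so there are $\eta_j\in\Sch$ with $\langle Q_i,\eta_j\rangle=\delta_{ij}$. Define $\mathbf a_j(\lambda)=\lambda^{-d_j}\langle\f(\lambda t),\eta_j(t)\rangle$, and define $\mathbf r_\lambda$ by
\begin{equation}\label{proj}
\f(\lambda t)=\sum_j\mathbf a_j(\lambda)Q_j(\lambda t)+w(\lambda)\mathbf r_\lambda(t).
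\end{equation}
For every $\rho\in\Sch$, the function
\[
\langle\mathbf r_\lambda,\rho\rangle=\Big\langle\f_\lambda,\ \rho-\sum_j\langle Q_j,\rho\rangle\eta_j\Big\rangle
\]
is tame by \eqref{key}. Next, differentiating $\mathbf a_j(\lambda)=\langle\f(t),\lambda^{-n-d_j}\eta_j(t/\lambda)\rangle$ gives
\begin{equation}\label{ode}
\lambda\mathbf a_j'(\lambda)=\lambda^{\alpha-d_j}L(\lambda)\mathbf b_j(\lambda),
\end{equation}
where $\mathbf b_j(\lambda)=\langle\f_\lambda,\theta_j\rangle$ and $\theta_j=-(n+d_j)\eta_j-t\cdot\nabla\eta_j$. Integration by parts and Euler's identity yield $\langle Q_i,\theta_j\rangle=(d_i-d_j)\delta_{ij}=0$. Thus $\theta_j\in\ZZ^\perp$, and $\mathbf b_j$ is tame as well.

\medskip
\emph{Step 3: Integration of \eqref{ode}.} Suppose first that $d_j\neq\alpha$, and set $\sigma_j(\lambda)=\lambda^{\alpha-d_j}L(\lambda)$. Since $\lambda\sigma_j'/\sigma_j\to\alpha-d_j\neq0$, the function $\sigma_j$ is eventually strictly monotone and tends to $0$ or $\infty$. Taking it as the independent variable, we see from \eqref{ode} that $\dd\mathbf a_j/\dd\sigma_j$ is tame. If $\sigma_j\to0$, that is, if $d_j<\alpha$ (resp.\ $d_j>\alpha$), then $\mathbf a_j$ has a limit $\mathbf w_j\in E$. If $\sigma_j\to\infty$, put $\mathbf w_j=\mathbf 0$. In both cases $(\mathbf a_j-\mathbf w_j)/\sigma_j$ is tame, as in l'H\^opital's rule: one integrates the derivative from $0$ in the first case, and from a fixed point in the second.

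If $d_j=\alpha$, then \eqref{ode} gives
\begin{equation}\label{crit}
\frac{\mathbf a_j(a\lambda)-\mathbf a_j(\lambda)}{L(\lambda)}=\int_1^a\frac{L(s\lambda)}{L(\lambda)}\mathbf b_j(s\lambda)\frac{\dd s}{s}.
\end{equation}
This is $O(1)$, and it tends to $\log a\cdot\lim\mathbf b_j$ when $\mathbf b_j$ converges.

Now put
\[
\mathbf P=\sum_{d_j\neq\alpha}\mathbf w_jQ_j,\qquad\mathbf C(t,\lambda)=\sum_{d_j=\alpha}\mathbf a_j(\lambda)Q_j(t).
\]
Property (a) is clear, and (c) holds because $Q_j\in\ZZ$. Property (b) and, in the case of Theorem \ref{tho}, relation \eqref{haan} follow from \eqref{crit}. By \eqref{proj},
\[
\g_\lambda=\mathbf r_\lambda+\sum_{d_j\neq\alpha}\frac{\mathbf a_j(\lambda)-\mathbf w_j}{\sigma_j(\lambda)}\,Q_j ,
\]
which is tame at every test function. This is \eqref{expO}, or \eqref{expo} with $\g=\lim\g_\lambda$; the limit belongs to $\Sch'(\R^n,E)$ by the Banach--Steinhaus theorem. Finally, \eqref{hom} is the limit of the identity
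\[
\g_\lambda(at)=\frac{w(a\lambda)}{w(\lambda)}\g_{a\lambda}(t)+a^\alpha\,\frac{\mathbf C(t,a\lambda)-\mathbf C(t,\lambda)}{L(\lambda)} .
\]
Both theorems are proved.\qed

\section{Tauberian Class Estimates}\label{class}

Let $E$ be continuously embedded in a Hausdorff locally convex space $X$. We say that $\f\in\Sch'(\R^n,X)$ satisfies a \emph{class estimate} on $\Omega\subseteq\HH$ if $M^{\f}_{\varphi}$ agrees almost everywhere on $\Omega$ with a Bochner measurable $E$-valued function of norm at most $C\Lambda^K$, for some $C$ and $K$. The estimate is \emph{global} if $\Omega=\HH$ and \emph{local} if $\Omega=\R^n\times(0,1]$.

The four parts of the next theorem are \cite[Thms.~7.2, 7.7, 7.9, 7.11]{PV}. We keep the outline of the original proofs, with Lemma \ref{calderon} replacing the vector-valued wavelet analysis.

\begin{theorem}\label{thclass}
Let $\f\in\Sch'(\R^n,X)$ and let $\varphi$ be non-degenerate with index $\tau$.
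\begin{itemize}
\item[(i)] Under a global class estimate, $\f-\mathbf G\in\Sch'(\R^n,E)$ for some $\mathbf G\in\Sch'(\R^n,X)$ with $\supp\hat{\mathbf G}\subseteq\{0\}$.
\item[(ii)] Under a local class estimate, $\f-\mathbf G\in\Sch'(\R^n,E)$ whenever $\hat{\mathbf G}=\chi\hat\f$ and $\chi\in\mathcal D(\R^n)$ equals $1$ in a neighborhood of $\{|u|\leq\tau\}$.
\item[(iii)] If $\mu_0(\varphi)\neq0$, a local class estimate holds if and only if $\f\in\Sch'(\R^n,E)$.
\item[(iv)] If $|\hat\varphi(u)|\geq c|u|^d$ near the origin for some $c>0$ and $d\in\N$, a local class estimate suffices for the conclusion of {\rm(i)}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the space of test functions with zero moments up to order $2K$. By Lemma \ref{calderon}, $\mathbf T\rho=\int_\Omega M^{\f}_{\varphi}\Phi_\rho\,\dd x\,\dd y/y$ defines a continuous map $\mathcal V\to E$. If $\rho\in\Sch_0$ and $\Phi_\rho$ vanishes outside $\Omega$, then $\langle\f,\rho\rangle=\mathbf T\rho$. Indeed, for such $\rho$ formula \eqref{repr} applies to every scalar distribution $x^*\circ\f$, $x^*\in X'$, whatever its order, and $X'$ separates points.

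(i) Since $\mathcal V$ is closed and of finite codimension, there is a continuous projection $\pi:\Sch\to\mathcal V$. Then $\mathbf G=\f-\mathbf T\pi$ vanishes on $\Sch_0$, so $\supp\hat{\mathbf G}\subseteq\{0\}$.

(ii) Construct $h$ with an $r>\tau$ such that $\chi(u)=1$ for $|u|<r$. We have $\langle\f-\mathbf G,\rho\rangle=\langle\f,\rho_1\rangle$, where $\hat\rho_1(u)=(1-\chi(-u))\hat\rho(u)$. Here $\rho_1\in\Sch_0$ and $\Phi_{\rho_1}=0$ for $y\geq1$. So $\f-\mathbf G$ is the continuous $E$-valued map $\rho\mapsto\mathbf T\rho_1$.

(iii), (iv) The necessity in (iii) follows from \eqref{growth}. For the rest, note that $\tau=0$. Take $\chi$ and $\mathbf G$ as in (ii), with $\supp\chi$ inside a ball about the origin on which $|\hat\varphi(u)|\geq c|u|^d$, where $d=0$ in case (iii). By Fubini's theorem there is $y_0\in(0,1]$ for which $M^{\f}_{\varphi}(\cdot,y_0)$ is almost everywhere $E$-valued, measurable and polynomially bounded. The formula
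\[
\hat\theta(u)=\frac{\chi(-u)\hat\rho(u)}{\hat\varphi(-y_0u)}
\]
defines a continuous map $\rho\mapsto\theta\in\Sch$, on $\Sch$ in case (iii) and on $\Sch_0$ in case (iv). The function $\int\theta(x)\varphi_{x,y_0}\dd x$ has Fourier transform $\chi(-u)\hat\rho(u)$. Testing against $X'$ again, we find
\[
\langle\mathbf G,\rho\rangle=\int_{\R^n}M^{\f}_{\varphi}(x,y_0)\theta(x)\,\dd x\in E .
\]
Together with (ii), this shows that $\f$ maps $\Sch$, respectively $\Sch_0$, continuously into $E$, which proves (iii). In case (iv), \eqref{growth} now gives a global class estimate for any non-degenerate kernel in $\Sch_0$, and (i) applies.
\end{proof}

\begin{remark}
The supplementary assertions of \cite[Thm.~7.7]{PV} follow from $\hat{\mathbf G}=\chi\hat\f$. The Paley--Wiener--Schwartz theorem shows that $\mathbf G$ is entire and weakly of exponential type. Also, $M^{\mathbf G}_\varphi(\cdot,y)=M^{\f}_{\varphi}(\cdot,y)\ast\mathcal F^{-1}\chi$. Hence any majorant $\Psi$ of $\|M^{\f}_{\varphi}\|$ with $\Psi(x+\xi,y)\leq C\Psi(x,y)(1+|\xi|)^l$ also majorizes $\|M^{\f-\mathbf G}_\varphi\|$, up to a constant factor.

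The statement in \cite{PV} asks only that $\chi=1$ on $\{|u|\leq\tau\}$, but the proof given there uses a neighborhood of this ball, as ours does. The neighborhood is necessary: in \cite[Ex.~7.8]{PV}, take $1-\chi(u)=\exp(-(|u|-\tau)^{-1/2})$ just outside the ball.
\end{remark}

\end{document}
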